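\documentclass{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Universal groups for representation stability, and the limits of $K$-theoretic obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Willett showed that for free-by-cyclic groups, two-free one-relator groups, and aspherical three-manifold groups, an approximate unitary representation with vanishing winding numbers becomes close to an honest representation after block sum with an auxiliary one. He asked whether the auxiliary representation can be dispensed with in the first two classes.

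We show that it cannot, and that no simplification of the problem is possible in any of the three classes. There are a single one-relator group, a single free-by-cyclic group, and a single closed orientable hyperbolic three-manifold group, each of which contains the operator norm stability problem of \emph{every} finitely presented group. Precisely, explicit formulas convert approximate representations of any finitely presented group into approximate representations of these groups with vanishing winding numbers, and preserve the distance to honest representations up to constants independent of dimension. The main mechanism is positivity: in unitary groups, one relation can locally force arbitrarily many.

We also give a small cancellation group for which auxiliary representations must have linear size, and show that $C^*(SL(3,\Z))$ fails Brown's universal coefficient theorem for $K$-homology.
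\end{abstract}

\tableofcontents

\section{Introduction}

Matrices that nearly satisfy the relations of a group can be far from all matrices that satisfy them exactly. In the first examples, due to Voiculescu \cite{V} and Kazhdan \cite{Kaz}, the reason is topological. For groups of low dimension one might hope that topology is the only reason. This paper shows that the hope fails as badly as it could.

\subsection{Conditional stability}

\begin{definition}\label{basic}
Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation. A \emph{tuple} for $\Gamma$ is a map $u:S\to U(n)$, which we extend to the free group $F_S$. Its \emph{defect} and \emph{distance} are
$$
\df(u):=\max_{r\in R}\|u(r)-1\|,\qquad \dist(u):=\inf_{\pi}\max_{s\in S}\|u(s)-\pi(s)\|,
$$
where $\pi$ ranges over representations $\Gamma\to U(n)$ and the norm is the operator norm. The group is \emph{stable} if $\dist(u)\to 0$ as $\df(u)\to 0$, uniformly in $n$.
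\end{definition}

By Hopf's formula, $H_2(\Gamma)$ is generated by the classes of finitely many words $\omega\in\langle\langle R\rangle\rangle\cap[F_S,F_S]$. When $\df(u)$ is small, the numbers $\frac{1}{2\pi i}\operatorname{tr}\log u(\omega)$ are integers, called the \emph{winding numbers} of $u$. They define a homomorphism $H_2(\Gamma)\to\Z$, which is natural in $\Gamma$ and vanishes if $\dist(u)$ is small: see \cite{Dad22}. We call $\Gamma$ \emph{conditionally stable} if the condition for stability holds among tuples with vanishing winding numbers.

The group $\Z^2$ is conditionally stable by work of Gong-Lin \cite{GL} and Eilers-Loring-Pedersen \cite{ELP}, whereas $\Z^3$ is not \cite{GL}. For non-amenable groups there is the following result \cite[Theorems 1.14--1.16]{W}. A group is \emph{two-free} if all its two-generator subgroups are free.

\begin{theorem}[Willett]\label{willett}
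Let $\Gamma$ be a free-by-cyclic group, a two-free one-relator group, or the fundamental group of a closed aspherical three-manifold. For each $\epsilon>0$ there is $\delta>0$ such that for any tuple $u$ with $\df(u)<\delta$ and vanishing winding numbers, there is a representation $\theta$ with finite image and $\dist(u\oplus\theta)<\epsilon$.
\end{theorem}

This has been extended in various directions (see \cite{FW,W2,Z} and the references there), always with an auxiliary summand. The following is posed in \cite[Remark 1.18]{W}.

\begin{question}\label{q}
Are the free-by-cyclic groups and the one-relator groups of Theorem \ref{willett} conditionally stable?
\end{question}

Since $\Z^3$ is very special among three-manifold groups, the same question is natural for hyperbolic three-manifolds.

\subsection{Universal groups}

To state the main theorem we need to say when the stability problem for one group contains that for all others.

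\begin{definition}\label{universal}
A finite presentation $\Gamma=\langle S\mid R\rangle$ is \emph{universal} if for every finite presentation $Q=\langle X\mid R_Q\rangle$ there are $d\in\N$, constants $C,\delta>0$, and unitary matrices $U_s\in M_d(\C[F_X])$, $s\in S$, with the following property. For any $n$ and any tuple $u:X\to U(n)$ with $\df(u)\leq\delta$, the tuple $\widehat u:S\to U(dn)$ obtained by evaluating the $U_s$ at $u$ satisfies:
\begin{enumerate}[(i)]
\item\label{u1} $\df(\widehat u)\leq C\df(u)$;
\item\label{u2} all winding numbers of $\widehat u$ vanish;
\item\label{u3} $C^{-1}\dist(u)\leq\dist(\widehat u)\leq C\dist(u)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Each of the following classes contains a group with a universal presentation:
\begin{enumerate}[(a)]
\item\label{ma} free-by-cyclic groups;
\item\label{mb} two-free one-relator groups with $H_2(\Gamma)=0$;
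\item\label{mc} fundamental groups of closed orientable hyperbolic three-manifolds.
\end{enumerate}
\end{theorem}

The groups are chosen once and for all. The first is of the form $F_{47}\rtimes\Z$, and the second has twelve generators. Applying the theorem to Voiculescu's tuples for $Q=\Z^2$ answers Question \ref{q}.

\begin{corollary}
None of the groups in Theorem \ref{main} is conditionally stable. \qed
\end{corollary}

\begin{remark}
Theorem \ref{main} also rules out repairing the conjectural picture by adding a few more invariants. A criterion for closeness to a representation for any one of these three groups would give such a criterion for all finitely presented groups. It would have to see Chern classes of every degree (take $Q=\Z^{2k}$), although $\Gamma$ has cohomological dimension at most three. It would also have to see the analytic obstructions coming from property (T) \cite{ISW} and from $F_2\times F_2$ \cite{Io}. By Theorem \ref{willett}, all of this information is destroyed by a block sum with a suitable representation.
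\end{remark}

If one only wants counterexamples, much smaller ones exist. We write $y^g:=g^{-1}yg$.

\begin{theorem}\label{small}
The following groups are not conditionally stable.
\begin{enumerate}[(i)]
\item\label{s1} The group $F_2\times\Z$, and the two-free one-relator groups
$$
\Gamma_\pm:=\langle y,a,b\mid y^a\,(y^{\pm1})^b=y^2\rangle .
$$
\item\label{s2} For each closed orientable three-manifold $M_0$, the fundamental group of some closed orientable hyperbolic three-manifold with the same Betti numbers as $M_0$.
\end{enumerate}
\end{theorem}

The case of $F_2\times\Z$ is just a reformulation of an example of Davidson \cite{Dav} (see also Choi \cite{Ch}). Note that $H_2(\Gamma_-)=0$, and that part \eqref{s2} includes hyperbolic rational homology spheres. For these groups the cohomological obstructions of \cite{Dad21,BLSW} all vanish.

\subsection{Auxiliary representations, and the UCT}

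We prove two further results on the limits of the $K$-theoretic approach. The first concerns the size of $\theta$, about which Theorem \ref{willett} says nothing \cite[Remark 1.13]{W}. Zhang \cite{Z} has linear upper bounds in a related problem for amenable groups, and Lubotzky-Salomon \cite{LS} show that $o(n)$ extra dimensions suffice for $\Z^2$. Write $\|\cdot\|_2$ for the unnormalized Hilbert-Schmidt norm.

\begin{theorem}\label{flex}
There are a torsion-free $C'(1/6)$ group $\langle S\mid R\rangle$, a constant $c>0$, and tuples $u_p:S\to U(n_p)$ with $\df(u_p)\to0$ and vanishing winding numbers, such that the following holds. For any representation $\pi$ on a space $K$ of dimension at most $(1+c)n_p$ and any isometry $v:\C^{n_p}\to K$,
$$
\max_{s\in S}\|\pi(s)v-vu_p(s)\|_2\geq c\sqrt{n_p}.
$$
\end{theorem}

This group is therefore not flexibly stable in either the operator norm or the normalized Hilbert-Schmidt norm.

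The second result concerns the universal coefficient theorem (UCT), a hypothesis of the general theorem behind Theorem \ref{willett}. Brown's UCT \cite{Br} for a $C^*$-algebra $A$ includes surjectivity of the index map $K^0(A)\to\operatorname{Hom}(K_0(A),\Z)$, and it follows from the UCT of Rosenberg-Schochet \cite{RS}. It is asked in \cite[Sections 3.3 and 5]{W} whether any $C^*$-algebra fails the former, and whether any full group $C^*$-algebra fails the latter. Skandalis \cite{Sk} showed that the latter can fail for reduced group $C^*$-algebras.

\begin{theorem}\label{uct}
Let $\Gamma$ be a property (T) group with infinitely many inequivalent finite-dimensional irreducible unitary representations, such as $SL(3,\Z)$. Then the index map $K^0(C^*(\Gamma))\to\operatorname{Hom}(K_0(C^*(\Gamma)),\Z)$ is not surjective.
\end{theorem}

\subsection{Methods and earlier work}

The proof of Theorem \ref{main} has two halves. In the first, we encode an arbitrary presentation in the commutation relations among nine projections. This starts from von Staudt's description of multiplication by incidences of subspaces, which also underlies Mn\"ev's universality theorem. Encodings of groups by commuting involutions are familiar from the work of Slofstra \cite{Sl}.

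In the second half we force those commutation relations. There is an apparent obstacle: our target groups have no more relations than generators, while the system to be encoded has many more. We get around it using the equality case of the triangle inequality in $U(n)$, and a form of a classical lemma of Frobenius. Both let a few relations imply many others, in a neighborhood whose size does not depend on $n$.

The closest precedent we know is the theorem of Kapovich-Millson \cite{KM} that representation varieties of closed three-manifold groups have arbitrary singularities. There the target is a fixed Lie group, the manifold varies with the singularity, and the mechanism is torsion in the fundamental group. Our passage to hyperbolic manifolds uses surgery on a null-homotopic knot, as in Boileau-Wang \cite{BW}.

Theorem \ref{flex} combines the Rips construction \cite{Ri} with the property (T) argument of Ioana-Spaas-Wiersma \cite{ISW}. It was suggested by the fact that permutation stability passes to quotients by finitely generated normal subgroups \cite{BLT}.

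\subsection{Further questions}

Our results produce bad groups in each class; they do not say that all, or most, groups in these classes are bad. In particular we do not decide whether \emph{every} closed hyperbolic three-manifold group fails to be conditionally stable, and we say nothing about the case of surface groups in \cite[Remark 1.12]{W}. Our universal free-by-cyclic group is not hyperbolic. Finally, the group in Theorem \ref{flex} is not claimed to lie in any of the classes of Theorem \ref{willett}, and we do not know whether $o(n)$ extra dimensions suffice for those classes.

\subsection{Outline of the paper}

Section \ref{proj sec} contains the encoding by projections. Section \ref{ex sec} proves Theorems \ref{main} and \ref{small}. Sections \ref{flex sec} and \ref{uct sec} prove Theorems \ref{flex} and \ref{uct}, and can be read independently of the rest.

\subsection{Notation and conventions}

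The constant $C$, which may change from line to line, and the meaning of ``small'' depend only on the presentations and parameters that have been fixed. They never depend on $n$ or $u$. A matrix is \emph{polynomial in $u$} if it is the value at $u$ of a fixed element of $M_d(\C[F_X])$; such matrices are Lipschitz functions of $u$, uniformly in $n$. Logarithms are principal.

We use three standard facts, valid for small $\epsilon$.
\begin{enumerate}[(P1)]
\item Suppose a unitary or self-adjoint matrix has spectrum in a fixed finite set. Then the spectrum of an $\epsilon$-perturbation of the same type breaks into clusters, whose spectral projections are within $C\epsilon$ of the original ones.
\item Two projections, two partitions of the identity into a fixed number of projections, or two unital systems of matrix units of a fixed size, that are within $\epsilon$ are conjugate by a unitary within $C\epsilon$ of $1$.
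\item Commuting projections at distance less than one are equal. If the product of two commuting projections has norm less than one, it is zero.
\end{enumerate}

\section{Encoding a group by nine projections}\label{proj sec}

Throughout this section, $Q=\langle X\mid R_Q\rangle$ is a finite presentation and $u:X\to U(n)$ is a tuple.

\subsection{Orthogonality relations}

\begin{lemma}\label{staudt}
There are a finite set $V$, a subset $O\subseteq V\times V$, and projections $(P_v)_{v\in V}$ on $\C^{3n}$ that are polynomial in $u$, with the following properties.
\begin{enumerate}[(i)]
\item $\|P_vP_w\|\leq C\df(u)$ for $(v,w)\in O$.
\item Suppose $\epsilon$ is small and $\wt P_v$ are projections within $\epsilon$ of the $P_v$, with $\wt P_v\wt P_w=0$ for $(v,w)\in O$. Then $\dist(u)\leq C\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq F_X\times\{\pm1\}$ consist of the elements $\pm g$, where $g$ is $1$, a letter in $X^{\pm1}$, or a terminal subword of a relator. Put $u(-g):=-u(g)$. Call $(g,h,k)\in\Sigma^3$ a \emph{triangle} if $hg=k$, or if it is $(r,1,1)$ with $r\in R_Q$. For each triangle, $\|u(h)u(g)-u(k)\|\leq\df(u)$.

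Write $\C^{3n}=H_1\oplus H_2\oplus H_3$ with $H_a=\C^n$. The $P_v$ are the projections onto the following subspaces:
\begin{itemize}
\item $H_1$, $H_2$, and $H_3$;
\item the graph $L^g_{ab}\subseteq H_a\oplus H_b$ of $-u(g):H_a\to H_b$, for $a<b$ and $g\in\Sigma$;
\item $N^{g,h}:=\{(\xi,u(g)\xi,u(h)u(g)\xi)\mid\xi\in\C^n\}$, for each triangle $(g,h,k)$.
\end{itemize}
These projections are polynomial in $u$. Let $O$ consist of the pairs
$$
(H_a,H_b),\quad (L^g_{ab},H_c),\quad (L^g_{12},L^{-g}_{12}),
$$
where $\{a,b,c\}=\{1,2,3\}$, together with the pairs
$$
(N^{g,h},L^g_{12}),\quad (N^{g,h},L^h_{23}),\quad (N^{g,h},L^k_{13})
$$
for each triangle. All but the last kind are exactly orthogonal, and the last kind is orthogonal up to $C\df(u)$. This gives (i).

For (ii), the perturbations of the $H_a$ are orthogonal and of dimension $n$, so by (P2) we may assume they equal the $H_a$. The perturbation of $L^g_{ab}$ then lies in $H_a\oplus H_b$. It is therefore the graph of $-T^g_{ab}$ for some invertible $T^g_{ab}$ within $C\epsilon$ of $u(g)$. Likewise the perturbation of $N^{g,h}$ has the form $\{(\xi,B_2\xi,B_3\xi)\}$. Its three orthogonality relations say that
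$$
(T^g_{12})^*B_2=1,\qquad B_2=(T^h_{23})^*B_3,\qquad (T^k_{13})^*B_3=1.
$$
Hence
\begin{equation}\label{tri}
T^k_{13}=T^h_{23}T^g_{12}\quad\text{for every triangle }(g,h,k).
\end{equation}

Put $A:=T^1_{12}$, $B:=T^1_{23}$, and $\rho(g):=A^{-1}T^g_{12}$. The triangles $(g,1,g)$ and $(1,g,g)$ give $T^g_{13}=BA\rho(g)$ and $T^g_{23}=BA\rho(g)A^{-1}$. Line \eqref{tri} thus becomes $\rho(k)=\rho(h)\rho(g)$. It follows that $\rho$ defines a homomorphism $Q\to GL(n,\C)$ that is within $C\epsilon$ of $u$ on $X$.

It remains to see that $\rho$ is unitary. The matrix $\rho(-1)$ is an involution close to $-1$, so it equals $-1$. Hence $T^{-g}_{12}=-T^g_{12}$. The graphs of an operator and of its negative are orthogonal only if the operator is an isometry. So every $T^g_{12}$ is unitary, and so is every $\rho(g)$.
\end{proof}

\subsection{A fixed commutation graph}

The set $V$ depends on $Q$. We now store all the $P_v$ in a bounded number of projections. Let $\mathcal G$ be the graph on the nine vertices
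$$
p,\ e,\ s,\ x,\quad p',\ e',\ s',\ x',\quad z
$$
in which all pairs are joined \emph{except}
$$
pe,\ es,\ sx,\ sz,\quad p'e',\ e's',\ s'x',\ s'z,\quad xx'.
$$
It has $27$ edges.

\begin{lemma}\label{nine}
There are projections $(\Pi_\alpha)_{\alpha\in\mathcal G}$ that are polynomial in $u$, with the following properties.
\begin{enumerate}[(i)]
\item $\|\Pi_\alpha\Pi_\beta-\Pi_\beta\Pi_\alpha\|\leq C\df(u)$ for every edge $\alpha\beta$.
\item Suppose $\df(u)$ and $\epsilon$ are small, and there are projections within $\epsilon$ of the $\Pi_\alpha$ that commute along every edge. Then $\dist(u)\leq C\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\alpha$ for $\Pi_\alpha$. Let $V$, $O$, and $P_v$ be as in Lemma \ref{staudt}, and let $\Omega$ be the union of $O$ and the diagonal of $V\times V$. On $\C^V$, let $E_v$ be the coordinate projections and $J$ the projection onto the constant vectors. Choose rank one projections $q_v\in M_2(\C)$ whose top left entries $t_v$ are distinct.

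We work on $(\C^2\otimes\C^V)\otimes(\C^2\otimes\C^V)\otimes\C^{3n}$. On the first bracketed factor, define
$$
p:=\begin{pmatrix}1&0\\0&0\end{pmatrix}\otimes1,\qquad e:=\sum_vq_v\otimes E_v,\qquad s:=1\otimes J.
$$
Define $p',e',s'$ by the same formulas on the second bracketed factor. The remaining projections act trivially on both copies of $\C^2$, and on $\C^V\otimes\C^V\otimes\C^{3n}$ they are
$$
x:=\sum_vE_v\otimes1\otimes P_v,\quad x':=\sum_w1\otimes E_w\otimes P_w,\quad z:=\sum_{(v,w)\in\Omega}E_v\otimes E_w\otimes P_v.
$$
These commute exactly along every edge other than $zx'$. Along that edge they commute up to $C\df(u)$, by Lemma \ref{staudt}(i). This gives (i).

For (ii), denote the perturbed projections by tildes. By (P2) we may assume that $\wt p\,\wt p'=pp'$, whose range we identify with $\C^V\otimes\C^V\otimes\C^{3n}$. This subspace is invariant under
$$
\wt p\,\wt e\,\wt p,\quad \wt s,\quad \wt x,\quad \wt p'\wt e'\wt p',\quad \wt s',\quad \wt x',\quad \wt z,
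$$
and we restrict to it.

The operator $\wt p\,\wt e\,\wt p$ is within $C\epsilon$ of $\sum t_vE_v\otimes1\otimes1$. So (P1) gives spectral projections $\wt E_v$ within $C\epsilon$ of $E_v\otimes 1\otimes 1$. Fix $v_0\in V$. Then $\wt E_v\wt s\wt E_{v_0}$ is within $C\epsilon$ of $|V|^{-1}$ times a standard matrix unit. The polar parts of these operators therefore generate a system of matrix units within $C\epsilon$ of the standard one for $M_V\otimes1\otimes1$. This system lies in the algebra generated by $\wt p\,\wt e\,\wt p$ and $\wt s$.

The primed operators give a second system, which commutes with the first. By (P2) we may assume that both systems are standard. Now $\wt x$ commutes with the $\wt E_v$ and with the whole second system, and symmetrically for $\wt x'$. Also $\wt z$ commutes with the diagonal matrix units of both systems. Hence
$$
\wt x=\sum_vE_v\otimes1\otimes\wt P_v,\quad \wt x'=\sum_w1\otimes E_w\otimes\wt P'_w,\quad \wt z=\sum_{v,w}E_v\otimes E_w\otimes Z_{vw}.
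$$
Here $\wt P_v$ and $\wt P_v'$ are projections within $C\epsilon$ of $P_v$, as is $Z_{vw}$ when $(v,w)\in\Omega$.

The projection $Z_{vw}$ commutes with both $\wt P_v$ and $\wt P_w'$. If $(v,w)\in\Omega$ then $Z_{vw}=\wt P_v$ by (P3), so $\wt P_v$ commutes with $\wt P'_w$. Taking $v=w$ and using (P3) again gives $\wt P'_v=\wt P_v$. Taking $(v,w)\in O$ gives $\wt P_v\wt P_w=0$, since $\df(u)$ is small. Lemma \ref{staudt}(ii) completes the proof.
\end{proof}

\subsection{From projections to conjugates of one element}

Let $F$ be the free group on ten letters $y$ and $h_\alpha$, $\alpha\in\mathcal G$. Let $g_1,\dots,g_{36}\in F$ be the words $y^{h_\alpha}$, one for each vertex, and $h_\alpha y^{h_\beta}h_\alpha^{-1}$, one for each edge. Define
\begin{equation}\label{lambda}
\Lambda:=\langle y,h_\alpha\mid y^{g_i}=y,\ i=1,\dots,36\rangle.
\end{equation}
The relations say that $y$ commutes with every $y^{h_\alpha}$, and that $y^{h_\alpha}$ commutes with $y^{h_\beta}$ for every edge $\alpha\beta$.

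\begin{proposition}\label{lam prop}
Fix $\theta\in(0,\pi/2)$. There is a tuple $v$ for $\Lambda$ that is polynomial in $u$, with the following properties.
\begin{enumerate}[(i)]
\item $v(y)=\operatorname{diag}(e^{i\theta},e^{-i\theta})\otimes1$, and $\df(v)\leq C\df(u)$.
\item Suppose $\df(u)$ and $\epsilon$ are small, and some representation of $\Lambda$ is within $\epsilon$ of $v$. Then $\dist(u)\leq C\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let the $\Pi_\alpha$ of Lemma \ref{nine} act on $\mathcal H$. On $\mathcal H\oplus\mathcal H$ define $v(y)$ as in the statement, and put
$$
v(h_\alpha):=\begin{pmatrix}\Pi_\alpha&1-\Pi_\alpha\\1-\Pi_\alpha&\Pi_\alpha\end{pmatrix}.
$$
Then $v(y^{h_\alpha})=\operatorname{diag}(D_\alpha,D_\alpha^*)$, where $D_\alpha:=e^{i\theta}\Pi_\alpha+e^{-i\theta}(1-\Pi_\alpha)$. This gives (i).

Let $\pi$ be a representation as in (ii). By (P1) and (P2), we may assume that the spectral subspace of $\pi(y)$ for the cluster near $e^{i\theta}$ is $\mathcal H\oplus0$. Each $\pi(y^{h_\alpha})$ preserves this subspace. The restrictions are within $C\epsilon$ of the $D_\alpha$, and they commute along edges. Their spectral projections for the cluster near $e^{i\theta}$ therefore satisfy the hypothesis of Lemma \ref{nine}(ii).
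\end{proof}

We will also use $\overline\Lambda:=\Lambda/\langle\langle y^5\rangle\rangle$. For $\theta=2\pi/5$ we have $v(y)^5=1$, so $v$ is a tuple for $\overline\Lambda$ with the same defect.

\begin{lemma}\label{torsion}
The group $H_2(\overline\Lambda)$ is torsion.
\end{lemma}

\begin{proof}
The second homology of the presentation complex surjects onto $H_2(\overline\Lambda)$, and it is generated by the cells of the commutators of $y$ with the $g_i$. The class of such a cell lies in the image of $H_2(\Z/5\times\Z)=\Z/5$.
\end{proof}

\section{Concrete examples}\label{ex sec}

In each of the three cases of Theorem \ref{main}, we start from the tuple $v$ of Proposition \ref{lam prop} and build a tuple $\widehat u$ for $\Gamma$ that is polynomial in $u$. We then check conditions \eqref{u1} and \eqref{u2} of Definition \ref{universal}, together with the following.
\begin{quote}
$(*)$ If $\df(u)$ and $\epsilon$ are small, then any representation of $\Gamma$ within $\epsilon$ of $\widehat u$ gives rise to a representation of $\Lambda$ within $\epsilon$ of $v$.
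\end{quote}
This is enough. By Proposition \ref{lam prop}, $(*)$ gives the lower bound in \eqref{u3} when $\dist(\widehat u)$ is small. Otherwise that bound is automatic for large $C$, as $\dist(u)\leq2$. The upper bound holds because $u\mapsto\widehat u$ is Lipschitz and, by \eqref{u1}, takes representations to representations.

\subsection{Free-by-cyclic groups}

\begin{lemma}\label{frob}
Let $t,z,r$ be unitaries with $tr=rt$ and $tzt^{-1}=zr$. If $\|z-1\|<1/2$, then $r=1$.
\end{lemma}

\begin{proof}
For all $k$ we have $t^kzt^{-k}=zr^k$, so $\|r^k-1\|\leq2\|z-1\|<1$. No point of the unit circle other than $1$ has all its powers within distance one of $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{ma}]
Let $\mathcal R\subseteq F$ be the set of $37$ relators of $\overline\Lambda$. Form the free group $F*\langle z_r\mid r\in\mathcal R\rangle$ of rank $47$, and let $\Gamma$ be its semidirect product with $\Z=\langle t\rangle$, where
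$$
tgt^{-1}=g\quad(g\in F),\qquad tz_rt^{-1}=z_rr\quad(r\in\mathcal R).
$$
Killing $t$ and the $z_r$ defines a homomorphism $\Gamma\to\overline\Lambda$. Take $\theta=2\pi/5$, and let $\widehat u$ agree with $v$ on $F$ and send $t$ and the $z_r$ to $1$.

Condition \eqref{u1} is clear, and \eqref{u2} follows from Lemma \ref{torsion}. If $\pi$ is a representation within $\epsilon<1/2$ of $\widehat u$, then Lemma \ref{frob} gives $\pi(r)=1$ for all $r\in\mathcal R$. So $\pi|_F$ factors through $\Lambda$, which proves $(*)$.
\end{proof}

\subsection{One relator groups}

The next lemma is the source of positivity in this subsection and the next.

\begin{lemma}\label{geo}
Let $y_1,\dots,y_m\in U(n)$ and $g:=y_1\cdots y_m$. Assume that $-1$ is not an eigenvalue of $g$, and that $\|\log y_i\|_2=\frac1m\|\log g\|_2$ for all $i$. Then $y_i=\exp(\frac1m\log g)$ for all $i$.
\end{lemma}

\begin{proof}
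Give $U(n)$ the bi-invariant Riemannian metric defined by $\|\cdot\|_2$. As $-1$ is not an eigenvalue of $g$, the only shortest path from $1$ to $g$ is $\tau\mapsto\exp(\tau\log g)$, and it has length $\|\log g\|_2$. Concatenating the paths $\tau\mapsto y_1\cdots y_{i-1}\exp(\tau\log y_i)$ gives a path from $1$ to $g$ of the same length, made of $m$ pieces of equal length. The two paths therefore coincide, and $y_1\cdots y_i=\exp(\frac im\log g)$ for all $i$.
\end{proof}

\begin{corollary}\label{geo cor}
Suppose the eigenvalues of $y\in U(n)$ have arguments in $(-\pi/m,\pi/m)$, and each of $y_1,\dots,y_m$ is unitarily conjugate to $y$ or $y^{-1}$. If $y_1\cdots y_m=y^m$, then $y_i=y$ for all $i$. \qed
\end{corollary}

We also need a criterion for two-freeness. The \emph{primitivity rank} of an element $w$ of a free group is the least rank of a subgroup that contains $w$ as a non-primitive element. Louder and Wilton \cite{LW} show that in the one-relator group with relator $w$, every subgroup of rank less than the primitivity rank of $w$ is free.

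\begin{lemma}\label{prim}
Let $w_0\neq1$ be a reduced word not involving the letters $a$ and $b$. Then $w:=w_0\,y^a\,(y^{\pm1})^b$ has primitivity rank at least three.
\end{lemma}

\begin{proof}
Suppose $w$ is a non-primitive element of a subgroup $K$. In the covering graph corresponding to $K$, let $G$ be the finite subgraph traversed by the loop $w$. Then $\pi_1(G)$ is a free factor of $K$, so $w$ is not primitive in $\pi_1(G)$. Hence no edge of $G$ is traversed exactly once.

The letters $a$ and $b$ each occur twice in $w$, so $G$ has exactly one $a$-edge and one $b$-edge. It follows that $y^a$ and $(y^{\pm1})^b$ are closed paths, each made of one of these edges and a $y$-loop at its far end. So $w_0$ is also a closed path, and it traverses a subgraph $G_0$ of rank at least one.

The graph $G$ is obtained from $G_0$ by adding the $a$-edge, the $b$-edge, and possibly some vertices and $y$-loops. Each added vertex carries an added loop. Hence $G$ has rank at least three, and so does $K$.
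\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{mb}]
With $g_i$ as in line \eqref{lambda}, define
$$
\Gamma:=\big\langle y,h_\alpha,a,b\ \big|\ y^{g_1}y^{g_2}\cdots y^{g_{36}}\,y^a\,(y^{-1})^b=y^{38}\big\rangle.
$$
The relator has the form in Lemma \ref{prim} with $w_0=y^{-38}y^{g_1}\cdots y^{g_{36}}$. This word is non-trivial, as its exponent sum in $y$ is $-2$. So $\Gamma$ is two-free. The relator also has exponent sum $-2$ in $y$, so $H_2(\Gamma)=0$ and condition \eqref{u2} is vacuous.

Take $\theta=\pi/100$. Let $\widehat u$ agree with $v$ on $F$, and put
$$
\widehat u(a):=1,\qquad \widehat u(b):=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Under $\widehat u$, each of the $38$ factors on the left of the relation is within $C\df(u)$ of $v(y)$. This gives \eqref{u1}.

If $\pi$ is a representation close to $\widehat u$, the eigenvalues of $\pi(y)$ have arguments in $(-\pi/38,\pi/38)$. By Corollary \ref{geo cor}, $\pi(y^{g_i})=\pi(y)$ for all $i$. So $\pi|_F$ factors through $\Lambda$, which proves $(*)$.
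\end{proof}

\subsection{Three manifold groups}

We first show that hyperbolicity can be imposed at no cost.

\begin{lemma}\label{surgery}
Let $M_0$ be a closed connected orientable three-manifold. There are a closed orientable hyperbolic three-manifold $M$ with the same Betti numbers, an element $m\in\pi_1(M)$, and $\epsilon_0>0$, such that:
\begin{enumerate}[(i)]
\item $\pi_1(M)/\langle\langle m\rangle\rangle\cong\pi_1(M_0)$;
\item any unitary representation $\pi$ of $\pi_1(M)$ with $\|\pi(m)-1\|\leq\epsilon_0$ has $\pi(m)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Myers \cite[Theorem 1.1]{My}, every knot in $M_0$ is homotopic to one whose exterior is irreducible, boundary irreducible, atoroidal, and anannular. Choose such a knot that is null-homotopic. By Thurston's hyperbolization and Dehn surgery theorems \cite{Th}, all but finitely many Dehn fillings of its exterior are hyperbolic.

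Let $m$ and $\ell$ be a meridian and a longitude. Since the knot is null-homotopic, in the fundamental group of the exterior $\ell$ is a product of $L$ conjugates of $m^{\pm1}$, for some $L$. Let $M$ be a hyperbolic filling along $m^k\ell$ with $k>2L$. Then (i) holds. The element $m$ has finite order in $H_1(M)$, so the Betti numbers are unchanged.

Let $\tau$ be the largest absolute value of the argument of an eigenvalue of $\pi(m)$. If $\tau\leq\pi/k$, then
$$
\frac{2k\tau}{\pi}\leq\|\pi(m)^k-1\|=\|\pi(\ell)-1\|\leq L\tau,
$$
which forces $\tau=0$.
\end{proof}

Next we describe a torsion-free substitute for an element of order five. Let $Y$ be the orientable Seifert fibered space over the disk with two exceptional fibers of order five and
$$
\pi_1(Y)=\langle c_1,c_2\mid c_1^5=c_2^{-5}\rangle,
$$
in which $c_1c_2$ is represented by a simple closed curve on the boundary torus (the boundary of a section).

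\begin{lemma}\label{five}
If $\pi$ is a unitary representation of $\pi_1(Y)$ with $\|\pi(c_1)-1\|<1/2$, then $\pi(c_1c_2)^5=1$.
\end{lemma}

\begin{proof}
The fifth power map is injective on the spectrum of $\pi(c_1)$. So $\pi(c_1)$ is a continuous function of $\pi(c_1)^5=\pi(c_2)^{-5}$, and hence commutes with $\pi(c_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\eqref{mc}]
We construct the manifold in three steps, and then check the required properties.

\emph{Step 1.} Let $N$ be the connected sum of nine copies of $S^1\times S^2$, and let $L$ be an oriented unknot in a ball in $N$. Identify $\pi_1(N\setminus L)$ with $F$ so that $y$ is a meridian. For $i=1,\dots,36$, choose an arc $\gamma_i$ with endpoints on $L$, such that the meridians at its two ends, joined along $\gamma_i$, are simultaneously conjugate to $y$ and $y^{g_i}$. By general position, these arcs can be taken embedded, disjoint, and with interiors missing $L$.

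Let $B_i$ be a thin ball around $\gamma_i$. Identify it with $D^2\times[0,1]$ so that $L$ meets it in two vertical strands, both oriented upwards, and $\gamma_i$ is a horizontal segment between them. Let $E$ be the result of removing from $N$ the interiors of the $B_i$ and a thinner open tube around $L$.

The sphere $\partial B_i$ meets $E$ in a four-holed sphere. Its equator $\kappa_i$ separates the two lower meridians $\mu_i,\nu_i$ from the two upper meridians $\mu_i',\nu_i'$. With a base point on the equator,
\begin{equation}\label{equator}
\kappa_i=\mu_i\nu_i=\mu_i'\nu_i'\quad\text{in }\pi_1(E).
\end{equation}
By van Kampen's theorem, imposing $\mu_i=\mu'_i$ and $\nu_i=\nu_i'$ on $\pi_1(E)$ gives back $\pi_1(N\setminus L)=F$. Imposing $\mu_i=\nu_i$ as well is then the same as imposing $y^{g_i}=y$. Thus
\begin{equation}\label{quot}
\pi_1(E)\big/\langle\langle\,\mu_i=\nu_i=\mu_i'=\nu_i',\ i=1,\dots,36\,\rangle\rangle=\Lambda.
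\end{equation}
Under this quotient, meridians go to conjugates of $y$ and equators go to conjugates of $y^2$.

\emph{Step 2.} Let $\mathcal C$ consist of the equators, together with one meridian for each arc of $L\setminus\bigcup B_i$. These are disjoint simple closed curves on $\partial E$. For each $\gamma\in\mathcal C$, glue a copy of $Y$ to $E$ by identifying an annulus around $\gamma$ with an annulus around $c_1c_2$. Call the resulting compact orientable manifold $W$.

The homomorphism $\pi_1(E)\to\Lambda\to\overline\Lambda$ sends each $\gamma\in\mathcal C$ to an element of order dividing five. So it extends to $\pi_1(W)$, by sending $c_1$ to $1$ and $c_2$ to the image of $\gamma$ in each copy of $Y$.

\emph{Step 3.} Let $M_0$ be the double of $W$ along its boundary, which retracts onto $W$. Let $M$ and $m$ be as in Lemma \ref{surgery}, and put $\Gamma:=\pi_1(M)$. We have a homomorphism
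$$
f:\Gamma\to\pi_1(M_0)\to\pi_1(W)\to\overline\Lambda.
$$
Lift each of the ten generators of $\Lambda$ to $\pi_1(E)$, map it to $\pi_1(M_0)$, and lift it to $\Gamma$. Choose a finite presentation of $\Gamma$ whose generators include these ten lifts. For each generator $s$ choose a word in $F$ representing $f(s)$, using the corresponding letter for the ten lifts. Take $\theta=2\pi/5$, and let $\widehat u(s)$ be the value of $v$ on this word.

Condition \eqref{u1} is clear, and \eqref{u2} follows from Lemma \ref{torsion}. For $(*)$, let $\pi$ be a representation within $\epsilon$ of $\widehat u$. For any fixed $\gamma\in\Gamma$ and any fixed word $\omega\in F$ representing $f(\gamma)$, we have
\begin{equation}\label{close}
\|\pi(\gamma)-v(\omega)\|\leq C(\epsilon+\df(u)).
\end{equation}
We will use this for only finitely many pairs $(\gamma,\omega)$.

As $f(m)=1$, Lemma \ref{surgery} shows that $\pi$ factors through $\pi_1(M_0)$. Restrict it to $\pi_1(W)$. By line \eqref{close} and Lemma \ref{five}, $\pi(\gamma)^5=1$ for all $\gamma\in\mathcal C$. Line \eqref{close} also shows that the images of the meridians are close to conjugates of $v(y)$, and those of the equators are close to conjugates of $v(y)^2$.

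Consequently, all eigenvalues of $\pi(\mu_i)$, $\pi(\nu_i)$, $\pi(\mu_i')$, and $\pi(\nu_i')$ are exactly $e^{\pm i\theta}$, and all eigenvalues of $\pi(\kappa_i)$ are exactly $e^{\pm2i\theta}$. Since $2\theta<\pi$, Lemma \ref{geo} applies to both factorizations in line \eqref{equator}. It shows that all four meridians are sent to $\exp(\frac12\log\pi(\kappa_i))$.

By line \eqref{quot}, the restriction of $\pi$ to $\pi_1(E)$ therefore factors through $\Lambda$. By our choice of generators, the resulting representation is within $\epsilon$ of $v$.
\end{proof}

\subsection{Small counterexamples}

\begin{proof}[Proof of Theorem \ref{small}]
For part \eqref{s1}, the groups $\Gamma_\pm$ are two-free by Lemma \ref{prim}. Davidson \cite[Theorem 2.3]{Dav} constructs contractive matrices $A_n=A_n^*$ and $B_n$ with $\|A_nB_n-B_nA_n\|\to0$, such that no sequence of commuting pairs $(A_n',B_n')$ with $A_n'$ self-adjoint is asymptotic to $(A_n,B_n)$. Fix a small $\eta>0$, and put
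$$
Y_n:=e^{i\eta(A_n+2)},\qquad U_n:=e^{i\eta\operatorname{Re}B_n},\qquad V_n:=e^{i\eta\operatorname{Im}B_n}.
$$
Then $Y_n$ asymptotically commutes with $U_n$ and with $V_n$. Taking logarithms shows that no asymptotic triple of unitaries satisfies these two relations exactly.

The triples $(Y_n,U_n,V_n)$ are tuples for $F_2\times\Z$ and for $\Gamma_+$, with defects tending to zero. Their winding numbers vanish, because $\operatorname{tr}\log$ is additive on products of boundedly many unitaries close to $1$. This settles the case of $F_2\times\Z$. In a nearby representation of $\Gamma_+$, the image of $y$ would commute with those of $a$ and $b$ by Corollary \ref{geo cor}, which settles that case too.

For $\Gamma_-$, use the tuples
$$
y\mapsto\begin{pmatrix}Y_n&0\\0&Y_n^*\end{pmatrix},\qquad a\mapsto\begin{pmatrix}U_n&0\\0&V_n\end{pmatrix},\qquad b\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
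$$
In a nearby representation, Corollary \ref{geo cor} gives $y^a=y$ and $y^b=y^{-1}$, so $y$ commutes with $a$ and $a^b$. Restrict these three unitaries to the spectral subspace of $y$ for the upper half plane. This gives a triple asymptotic to $(Y_n,U_n,V_n)$ that satisfies the two relations exactly, a contradiction.

For part \eqref{s2}, let $G$ be the Hantzsche-Wendt manifold. It is a flat rational homology sphere, and $\pi_1(G)$ is not stable by \cite[Theorem 3.13]{ESS}; see also \cite[Section 7.3]{W}. Apply Lemma \ref{surgery} to $M_0\#G$ to obtain $M$, and pull tuples witnessing this instability back along
$$
\pi_1(M)\to\pi_1(M_0)*\pi_1(G)\to\pi_1(G).
$$
Their winding numbers vanish, as $H_2(G)=0$. By Lemma \ref{surgery}, nearby representations would factor through the free product. They would then restrict to representations of $\pi_1(G)$ close to the original tuples, which is impossible.
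\end{proof}

\section{The size of the auxiliary representation}\label{flex sec}

Rigidity statements like those above usually break down when a corner of small rank is added, or when closeness is measured in the Hilbert-Schmidt norm. The following one survives.

\begin{lemma}\label{fox}
Let $N$ be a group generated by $a_1,a_2$. Suppose it satisfies two relations $w_1,w_2$ whose matrix $E$ of exponent sums has non-zero determinant. Then in any finite-dimensional unitary representation $\pi$ of $N$, the space of fixed vectors has codimension at most $C\max_i\|\pi(a_i)-1\|_2^2$.
\end{lemma}

\begin{proof}
Let $\pi$ act on $K$. Let $J$ be the operator on $K\oplus K$ with entries $\pi(\partial w_i/\partial a_j)$, where these are Fox derivatives. Let $D:K\to K\oplus K$ have entries $\pi(a_j)-1$. The identity $w-1=\sum_j\frac{\partial w}{\partial a_j}(a_j-1)$ gives $JD=0$. The kernel of $D$ is the fixed space, so the codimension in question is at most $\dim\ker J$.

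On $\ker J$, the operator $J-E\otimes1$ is bounded below by $\|E^{-1}\|^{-1}$. Hence
$$
\dim\ker J\leq\|E^{-1}\|^2\|J-E\otimes1\|_2^2\leq C\max_i\|\pi(a_i)-1\|_2^2.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Let $\wt Q\leq SL(5,\Z)$ consist of the block matrices
$$
\begin{pmatrix}1&*&*\\0&g&*\\0&0&1\end{pmatrix},\qquad g\in SL(3,\Z).
$$
It contains two evident copies of $\Z^3\rtimes SL(3,\Z)$, which has property (T) \cite{BHV}. Every element of $\wt Q$ is a product of at most six elements of these subgroups, so $\wt Q$ has property (T). Let $\zeta$ generate the central subgroup given by the top right entry, and fix a finite presentation $Q:=\wt Q/\langle\zeta\rangle=\langle X\mid R_Q\rangle$. Lift $X$ to $\wt Q$. As $\zeta$ is a commutator, the lifts generate $\wt Q$; let $\kappa>0$ be a Kazhdan constant for them.

For a prime $p$, let $\tau_p$ be the $e^{2\pi i/p}$-eigenspace of $\zeta$ in the regular representation of the reduction of $\wt Q$ modulo $p$. Put $\sigma_p:=\tau_p\oplus\overline{\tau_p}$, and let $n_p$ be its dimension.

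We now apply the construction of Rips \cite{Ri}, with two extra relators. Put
$$
w_j:=a_1a_2^{jl+1}a_1a_2^{jl+2}\cdots a_1a_2^{jl+l}.
$$
Let $\Gamma$ have generators $S:=X\cup\{a_1,a_2\}$ and relators
$$
w_1,\qquad w_2,\qquad r\,w_j\ \ (r\in R_Q),\qquad x^{\pm1}a_ix^{\mp1}w_j\ \ (x\in X,\ i=1,2),
$$
where each relator in the last two families has its own index $j\geq3$. Pieces have length $O(l)$ and relators have length at least $l^2$. So for large $l$ this is a $C'(1/6)$ presentation with no proper powers, and $\Gamma$ is torsion-free. The subgroup $N:=\langle a_1,a_2\rangle$ is normal with quotient $Q$, and it satisfies the hypothesis of Lemma \ref{fox}.

Define $u_p(x):=\sigma_p(x)$ for $x\in X$, and $u_p(a_i):=1$. Each relator is sent to a fixed power of $\sigma_p(\zeta)$, so $\df(u_p)\to0$. The winding numbers of the two conjugate summands cancel.

Suppose that the conclusion fails for some $\pi$ and $v$, and write $n=n_p$. Then $\|\pi(a_i)-1\|_2^2\leq(c^2+4c)n$. If $c$ is small, Lemma \ref{fox} shows that the projection $P$ onto the $N$-fixed vectors has corank at most $n/2$. As $N$ is normal, $P$ commutes with $\pi$, and $\pi$ restricts to a representation of $Q$ on $PK$. The operator $\xi:=Pv$ satisfies
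$$
\|\xi\|_2^2\geq n/2,\qquad \|\pi(x)\xi-\xi\sigma_p(x)\|_2<c\sqrt n\quad(x\in X).
$$
However, $\wt Q$ acts unitarily on the Hilbert-Schmidt operators $\C^n\to PK$ by $g\cdot\xi=\pi(g)\xi\sigma_p(g)^{-1}$. There are no non-zero invariant vectors, since $\zeta$ acts with eigenvalues $e^{\pm2\pi i/p}$. Hence $c>\kappa/\sqrt2$, which is false for small $c$.
\end{proof}

\section{Property (T) and the UCT for $K$-homology}\label{uct sec}

The idea is that property (T) imposes a growth bound on index pairings, which abstract homomorphisms need not obey.

\begin{proof}[Proof of Theorem \ref{uct}]
Let $A=C^*(\Gamma)$, and let $\sigma_1,\sigma_2,\dots$ be inequivalent irreducible representations of finite dimensions $d_1,d_2,\dots$. Let $p\in A$ be the Kazhdan projection, whose image in any representation is the projection onto the invariant vectors. Let $p_n\in A\otimes M_{d_n}(\C)$ be the image of $p$ under the $*$-homomorphism determined by $g\mapsto g\otimes\overline{\sigma_n}(g)$. By Schur's lemma, $(\sigma_m)_*[p_n]=\delta_{mn}$.

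We claim that for each $\chi\in K^0(A)$ there is a constant $k$ such that
\begin{equation}\label{growth}
|\langle\chi,[p_n]\rangle|\leq kd_n\quad\text{for all }n.
\end{equation}
Represent $\chi$ by a pair of $*$-homomorphisms $\rho_0,\rho_1:A\to\mathcal B(H)$ with compact difference \cite[Section 17.6]{Bl}. Put $D_n:=(\rho_0\otimes\mathrm{id})(p_n)-(\rho_1\otimes\mathrm{id})(p_n)$. The pairing is then $\dim\ker(D_n-1)-\dim\ker(D_n+1)$.

Choose $\sum a_gg\in\C[\Gamma]$ within $1/8$ of $p$. Then $D_n$ is within $1/4$ of
$$
\sum_ga_g\big(\rho_0(g)-\rho_1(g)\big)\otimes\overline{\sigma_n}(g).
$$
Approximate the finitely many compact operators in this sum by finite rank ones. This shows that $D_n$ is within $1/2$ of an operator of rank at most $kd_n$, with $k$ independent of $n$. So both eigenspaces have dimension at most $kd_n$, proving line \eqref{growth}.

On the other hand, the maps $(\sigma_m)_*$ together give a homomorphism $K_0(A)\to\prod_\N\Z$. Its image $G$ is countable, and therefore free abelian by a theorem of Specker \cite{Sp}. The images $e_n$ of the classes $[p_n]$ are linearly independent.

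Fix a basis of $G$. We may choose $n_1<n_2<\cdots$ so that each $e_{n_j}$ involves a basis element not involved in $e_{n_1},\dots,e_{n_{j-1}}$. Assigning values to basis elements inductively gives a homomorphism $\ell:G\to\Z$ with $|\ell(e_{n_j})|>jd_{n_j}$ for all $j$. By line \eqref{growth}, the resulting homomorphism $K_0(A)\to\Z$ does not come from $K^0(A)$.
\end{proof}

\end{document}
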